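\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Pb}{\ensuremath{(\mathrm P_{V,\e})}}

\title[Spikes for the volume constrained Allen--Cahn equation]{Multiplicity via spikes for the\\ volume constrained Allen--Cahn equation\\ with an asymmetric potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benci, Nardulli and Piccione stated lower bounds, in terms of the category and the Betti numbers of a Lipschitz domain, for the number of solutions of a volume constrained Allen--Cahn equation with an asymmetric potential. We give a short proof of their theorem, in a slightly stronger form, by counting mountain pass spikes over a small solution.
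\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}
Let $\Omega\subset\R^N$ be a bounded connected open set with Lipschitz boundary. Given $V,\e>0$, Problem \Pb\ asks for $u\in H^1_0(\Omega)$ and $\lambda\in\R$ with
\[
-\e^2\Delta u+W'(u)=\lambda,\qquad \int_\Omega u\dd x=V.
\]
The hypotheses on $W\in C^2(\R)$ are those of \cite{BNP}:
\begin{align}
&W(0)=W'(0)=0<W''(0),\label{W1}\\
&\min W=W(s_0)<0\quad\text{for some }s_0>0,\label{W2}\\
&W'>0\ \text{ on }\left]s_0,s_0+\delta\right]\quad\text{for some }\delta>0,\label{W3}\\
&|W'(s)|\le C\big(1+|s|^{p-1}\big)\quad\text{for some }p<2^*.\label{W4}
\end{align}
Here $2^*=\frac{2N}{N-2}$ if $N\ge3$, and $2^*=\infty$ otherwise. Increasing $p$, we assume $p>2$.

\subsection{The linearized problem}
Solutions are bounded (see Appendix~\ref{app}), so the equation can be linearized along them.

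\begin{definition}\label{def:nondeg}
A solution $(u,\lambda)$ is \emph{nondegenerate} if $z=0$ is the only function in $H^1_0(\Omega)$ with zero integral for which $-\e^2\Delta z+W''(u)z$ is constant.
\end{definition}

\subsection{Statement of the existence results}
Let $\cat(\Omega)$ be the least number of open sets, contractible in $\Omega$, that cover $\Omega$. Let $P_1(\Omega)$ be the sum of its Betti numbers.

\begin{theorem}\label{thm:main}
Assume \eqref{W1}--\eqref{W4}. There are $V_0,\e_0>0$ such that, whenever $0<V\le V_0$ and $0<\e\le\e_0$, Problem \Pb\ has:
\begin{itemize}
\item at least one solution;
\item at least $\cat(\Omega)+1$ solutions, if $\Omega$ is not contractible;
\item at least $2P_1(\Omega)+1$ solutions, if $\Omega$ is not contractible and every solution is nondegenerate.
\end{itemize}
\end{theorem}

This contains the main theorem of Benci, Nardulli and Piccione \cite[Theorem~1.3]{BNP}, in which $\e_0$ depends on $V$ and the last bound is $2P_1(\Omega)-1$. When $N\ge3$, our proof of the bound $\cat(\Omega)+1$ does not use \eqref{W4}.

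\subsection{A brief discussion of the proof and of earlier work}
The argument of \cite{BNP} applies the method of Benci and Cerami \cite{BC} to compactly supported droplets, which solve an obstacle problem. It requires a regularity theory for that problem, asymptotics for the radius of the droplets, and the equality case of the P\'olya--Szeg\H o inequality. One of its steps also fails as written; see Remark~\ref{rem:gap}. The later papers \cite{BNOP,CNOOP}, surveyed in \cite{ANP}, rely instead on $\Gamma$-convergence and on isoperimetry for small volumes. They assume that $0$ is a global minimum point of $W$. Under \eqref{W1} and \eqref{W2} this cannot be arranged by adding an affine function to $W$, so their results do not cover the present problem.

We look at a different energy level. Since $W$ is convex near $0$, the problem has a uniformly small solution $\bar u$. After the substitution $u=\bar u+v(\cdot/\e)$, the energy is a small perturbation of $\int_{\R^N}\frac12|\nabla v|^2+W(v)$. Its mountain pass points are spikes, which can be centered anywhere in $\Omega$. One compactness lemma shows that the homology of $\Omega$ appears at the mountain pass level, and this gives the Morse count. For the category count we add to the energy a multiple of the squared norm of its gradient. Near the spikes this turns the pass into a well and leaves the critical points unchanged. No free boundary, rearrangement or geometric measure theory is involved, and the spike need not be unique or nondegenerate.

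The ingredients have the following origins. Spike solutions of the Cahn--Hilliard equation, with Neumann conditions, were constructed by Wei and Winter \cite{WW}. The material of Section~\ref{sec:aux} is classical \cite{BL,BGK,BrL84,JT}; we include the short proofs. Pairing a barycenter with a Pohozaev function, as in Proposition~\ref{prop:link}, follows Cingolani, Jeanjean and Tanaka \cite{CJT}. Their paper is the closest in method, and it gives a cup-length bound for Schr\"odinger equations. The gradient penalty, which lets us reach the category, is borrowed from nonlinear programming, where Di Pillo and Grippo \cite{DG} used it to turn saddle points of a Lagrangian into minima.

\subsection{The variational framework}\label{sub:var}
The solutions of \Pb\ are the critical points of the $C^1$ functional
\[
E_\e(u)=\int_\Omega\Big[\frac{\e^2}2|\nabla u|^2+W(u)\Big]\dd x
\]
on the affine space $\mathfrak M^V=\{u\in H^1_0(\Omega):\int_\Omega u=V\}$. It is coercive by \eqref{W2}, and $u\mapsto W'(u)$ is compact from $H^1_0(\Omega)$ to $H^{-1}(\Omega)$ by \eqref{W4}. Hence $E_\e$ satisfies the Palais--Smale condition on $\mathfrak M^V$ and attains its minimum. This proves the first claim of Theorem~\ref{thm:main}. Intervals are contractible, so from now on $N\ge2$.

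\begin{remark}\label{rem:gap}
Lemma~4.5 in the arXiv version of \cite{BNP} asserts that every $u\in\mathfrak M^V$ with energy at most that of the droplet has its barycenter near $\Omega$. Its proof uses an infimum taken over nonnegative functions only, and the assertion fails on a spherical shell. Indeed, $W(s)\ge-Cs$ for $s\ge0$, so the droplet has energy at least $-CV$. Take a radial step function equal to $s_0$ on a small fraction $\alpha$ of $\Omega$ and to $-\alpha s_0/(1-\alpha)$ elsewhere. It has integral zero and potential energy $|\Omega|\big(\alpha W(s_0)+O(\alpha^2)\big)<0$. Smoothing it and adding $V$ times a fixed radial function of integral one gives, for small $V$ and $\e$, an element of $\mathfrak M^V$ with energy below $-CV$. Its barycenter is the center of the shell. No result of \cite{BNP} is used below.
\end{remark}

\section{Notation and preliminary facts}

\subsection{Abstract Lusternik--Schnirelman and Morse theory}
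Let $F$ be a $C^1$ functional on a Hilbert space, bounded from below, and let $F^b=\{F\le b\}$.

\begin{theorem}\label{thm:LS}
Let $Z$ be a union of connected components of $\{F<b\}$. Assume that every sequence in $Z$ along which $\nabla F\to0$ has a convergent subsequence. If $X$ is compact and $f\colon X\to Z$, $g\colon Z\to Y$ are continuous maps whose composition is a homotopy equivalence, then $Z$ contains at least $\cat(X)$ critical points.
\end{theorem}

\begin{proof}
Descending flows preserve $Z$, so the usual minimax argument gives at least $\cat_Z(f(X))\ge\cat(X)$ critical points in $Z$. See \cite{Palais,BC}.
\end{proof}

Homology has real coefficients, and $\dim H_*$ is its total dimension. The \emph{multiplicity} of an isolated critical point $v$ at level $b$ is $\dim H_*(F^b,F^b\setminus\{v\})$.

\begin{theorem}\label{thm:Morse}
\begin{enumerate}
\item[(i)] Let $F$ satisfy the Palais--Smale condition and have finitely many critical points. If $-\infty\le b_1<b_2\le+\infty$ are not critical values, then $\dim H_*(F^{b_2},F^{b_1})$ is at most the sum of the multiplicities of the critical points in $\{b_1<F<b_2\}$.
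\item[(ii)] A critical point of a $C^2$ functional, with invertible Hessian and finite Morse index, has multiplicity one.
\item[(iii)] Let $(F_t)_{t\in[0,1]}$ be a path of functionals on a closed ball, continuous in the $C^1$ norm. If each $F_t$ satisfies the Palais--Smale condition on the ball and has the center as its only critical point, then the multiplicity of the center is independent of $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Chapter~I]{Chang}, and \cite{CH} for (iii).
\end{proof}

\subsection{Two facts on bounded sequences}\label{sub:facts}
Let $(v_n)$ be bounded in $H^1(\R^N)$.
\begin{itemize}
\item If $v_n\not\to0$ in $L^p$, then suitable translates of a subsequence converge weakly and a.e.\ to a nonzero function (Lions \cite[Lemma~I.1]{Lions}).
\item If $v_n\to U$ a.e., then $\int W(v_n)=\int W(U)+\int W(v_n-U)+o(1)$ (Brezis and Lieb \cite[Theorem~2]{BrL83}). This needs only $W(0)=0$ and $|W'(s)|\le C(|s|+|s|^{p-1})$.
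\end{itemize}

\subsection{Notations}
\begin{itemize}
\item $\HH=H^1(\R^N)$, with norm $\|\cdot\|$; the $L^r$ norm is $\|\cdot\|_r$. Functions in $H^1_0$ of an open set are extended by zero.
\item $\chi\in C_c^\infty(\Omega)$ is a fixed function with $\int\chi=1$.
\item $X\subset\Omega$ is compact, $\Omega^+\supset\overline\Omega$ is open, and the inclusions $X\subset\Omega\subset\Omega^+$ are homotopy equivalences. Such sets exist because a Lipschitz boundary has a two-sided collar.
\item ``For small $V,\e$'' means for all $(V,\e)$ in some square $\left]0,\tau\right]^2$.
\end{itemize}

\section{The auxiliary problem}\label{sec:aux}

\subsection{Existence and compactness of minimizers}
Put $\theta=\frac{N-2}N$. For $v\in\HH$ define
\begin{gather*}
A(v)=\tfrac12\int|\nabla v|^2,\qquad \mu(v)=\int\big(v^2+|v|^p\big),\qquad Q(v)=\theta A(v)+\int W(v),\\
I(v)=A(v)+\int W(v)=\tfrac2NA(v)+Q(v).
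\end{gather*}
Thus $Q$ is the Pohozaev functional of $I$, and $|Q-\theta A|\le C\mu$. Let $r=p$, or $r=2^*$ if $N\ge3$. By \eqref{W1} and \eqref{W2} there is $k>0$ with $W(s)\ge 2k(s^2+|s|^p)-C|s|^r$, so
\begin{equation}\label{eq:Qlow}
Q(v)\ge\theta A(v)+2k\mu(v)-C\|v\|_r^r.
\end{equation}
We set
\begin{gather*}
a=\inf\{A(v):v\ne0,\ Q(v)\le0\},\qquad c=\tfrac2Na,\\
K=\{U\in\HH\setminus\{0\}:A(U)=a,\ Q(U)=0\}.
\end{gather*}
A function equal to $s_0$ on a large ball and cut off in a layer of width one has $Q<0$, so $a<\infty$. Considering $tv$ with $t\uparrow1$, we see that
\begin{equation}\label{eq:Qpos}
Q(v)\ge0\quad\text{whenever }A(v)\le a.
\end{equation}

\begin{lemma}\label{lem:cpt}
Let $v_n\in\HH\setminus\{0\}$ satisfy $\limsup A(v_n)\le a$ and $Q(v_n)\le o(1)\mu(v_n)$. Put $\ell_n=1$ if $N\ge3$, and $\ell_n=\|v_n\|_2$ if $N=2$. Then, for suitable $y_n\in\R^N$, a subsequence of $v_n(y_n+\ell_n\,\cdot\,)$ converges in $\HH$ to an element of $K$. In particular $K\ne\emptyset$ and $a>0$, and for $N\ge3$ the set $K$ is compact up to translations.
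\end{lemma}

\begin{proof}
By \eqref{eq:Qlow}, for large $n$,
\begin{equation}\label{eq:nonvan}
\theta A(v_n)+k\mu(v_n)\le C\|v_n\|_r^r.
\end{equation}
If $N\ge3$, the choice $r=2^*$ bounds the right side by $CA(v_n)^{N/(N-2)}$. Hence $\mu(v_n)$ is bounded and $A(v_n)$ stays away from zero. If $N=2$, dilations preserve $A$ and $Q/\mu$, so we may assume $\|v_n\|_2=1$. In both cases $(v_n)$ is bounded in $\HH$, $\limsup Q(v_n)\le0$, and \eqref{eq:nonvan} with $r=p$ shows that $\|v_n\|_p\not\to0$.

By Section~\ref{sub:facts} we may assume that $v_n\to U\ne0$ weakly and a.e., and then $w_n=v_n-U$ satisfies
\[
A(v_n)=A(U)+A(w_n)+o(1),\qquad Q(v_n)=Q(U)+Q(w_n)+o(1).
\]
Since $A(U)>0$, eventually $A(w_n)<a$, and so $Q(w_n)\ge0$. Thus $Q(U)\le0$, which forces $A(U)\ge a$. It follows that $A(U)=a$ and $A(w_n)\to0$. By \eqref{eq:Qpos}, $Q(U)=0$ and $Q(w_n)\to0$. Finally $\|w_n\|_p\to0$ by the Gagliardo--Nirenberg inequality, and \eqref{eq:Qlow} gives $\|w_n\|_2\to0$.
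\end{proof}

\subsection{A path across the mountain pass}

\begin{lemma}\label{lem:path}
For every $\eta>0$ there is a continuous path $\gamma\colon[0,1]\to\HH\setminus\{0\}$ with
\[
I\circ\gamma<c+\eta,\qquad I(\gamma(0))<\tfrac c4,\qquad I(\gamma(1))<0,\qquad Q(\gamma(0))>0>Q(\gamma(1)).
\]
\end{lemma}

\begin{proof}
Write $w_s=w(\cdot/s)$ and take $U\in K$. Then $Q$ has negative values arbitrarily near $U$. For $N\ge3$ this follows from $Q(U_s)=\theta as^{N-2}(1-s^2)$. For $N=2$ we have $Q'(U)=W'(U)\ne0$, because a nonzero function in $\HH$ takes small nonzero values on a set of positive measure. So there is $w$ with $Q(w)<0$ and $\frac2NA(w)<c+\eta$. For all $s>0$,
\[
I(w_s)=(s^{N-2}-\theta s^N)A(w)+s^NQ(w)\le\tfrac2NA(w)+s^NQ(w).
\]
For small $\sigma>0$ and all $t\in[0,1]$ we also have
\[
I(tw_\sigma)=t^2\sigma^{N-2}A(w)+\sigma^N\int W(tw)<c+\eta.
\]
Let $\gamma$ follow $tw_\sigma$ from a small $t>0$ to $t=1$, and then $w_s$ from $s=\sigma$ to a large $s$. At the starting point $Q>0$ because $A<a$, and at the end $Q\le I<0$.
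\end{proof}

\subsection{The second variation}
In this subsection, and in Section~\ref{sub:cat}, we also assume that
\begin{equation}\label{eq:extra}
N\ge3,\qquad W''\text{ has compact support},\qquad W'<0\text{ on }\left]-\infty,0\right[.
\end{equation}
The conditions on $W$ will be obtained by truncation. They make $I$ of class $C^2$.

\begin{lemma}\label{lem:index}
Assume \eqref{eq:extra}. There is $\kappa>0$ such that, for every $U\in K$:
\begin{enumerate}
\item[(i)] $I'(U)=0$, and $I''(U)\ge0$ on $\ker A'(U)$;
\item[(ii)] there is $\psi\in C^1_c(\R^N)$ with $\|\psi U\|=1$ and $I''(U)[\psi U,\psi U]<-2\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $v\ne0$, apply \eqref{eq:Qpos} to the dilation of $v$ on which $A=a$. This gives $I(v)\ge h(A(v))$, where $h(t)=t-\theta a(t/a)^{1/\theta}$. We have $h(a)=c=I(U)$, so $U$ minimizes $I-h\circ A$. Since $h'(a)=0$, the first and second order conditions at $U$ yield (i).

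Thus $-\Delta U+W'(U)=0$. As $W'$ is bounded and Lipschitz, $U\in H^2\cap C^1$. Testing with $U^-$ gives $U\ge0$, and then $U>0$ by the strong maximum principle. The function $z=\partial_1U$ lies in the kernel of $I''(U)$, and it changes sign because $U\in L^2$. Moreover $I''(U)[z^+,z^+]=I''(U)[z,z^+]=0$. If $I''(U)$ were nonnegative, $z^+$ would solve $-\Delta z^++W''(U)z^+=0$ and would be positive everywhere by Harnack's inequality, a contradiction.

So the infimum of the form $I''(U)$ on the unit sphere is negative. It is continuous in $U$ and invariant under translations. By Lemma~\ref{lem:cpt} it is therefore less than some $-2\kappa<0$ on all of $K$. By density there is a unit vector $\varphi\in C_c^\infty$ with $I''(U)[\varphi,\varphi]<-2\kappa$, and we take $\psi=\varphi/U$.
\end{proof}

\section{Proof of the main results}

In this section $o(1)$ refers to the limit $(V,\e)\to(0,0)$.

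\subsection{The small solution and the rescaled functional}
Fix $\delta_0,k_0>0$ with $W''\ge k_0$ on $[-\delta_0,\delta_0]$.

\begin{lemma}\label{lem:small}
For small $V,\e$, Problem \Pb\ has a solution $\bar u$ with $0\le\bar u\le CV$.
\end{lemma}

\begin{proof}
Extend $W|_{[-\delta_0,\delta_0]}$ to $W_0\in C^2(\R)$ with $k_0\le W_0''\le C$. Let $\bar u$ minimize the corresponding energy on $\mathfrak M^V$, with multiplier $\lambda$. We apply Lemma~\ref{lem:apriori}. If $\lambda\le0$, then $\bar u\le0$, which contradicts $V>0$. So $\lambda>0$ and $0\le\bar u\le\lambda/k_0$, and then $\lambda\le C\|\bar u\|_1=CV$. For small $V$ the values of $\bar u$ lie where $W_0=W$.
\end{proof}

Write the elements of $\mathfrak M^V$ as $u=\bar u+v(\cdot/\e)$, with $v$ in the closed subspace
\[
\HH_\e=\Big\{v\in H^1_0(\Omega/\e):\int v=0\Big\}\subset\HH.
\]
By the equation for $\bar u$,
\[
J(v):=\e^{-N}\big(E_\e(u)-E_\e(\bar u)\big)=A(v)+\int G\big(\bar u(\e y),v(y)\big)\dd y,
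\]
where $G(t,s)=W(t+s)-W(t)-W'(t)s$. Solutions of \Pb\ correspond to critical points of $J$ on $\HH_\e$, and $\bar u$ corresponds to $0$.

The difference $G(t,s)-W(s)$ and its $s$-derivative vanish at $s=0$, and its second $s$-derivative is $W''(t+s)-W''(s)$. As $t\to0$, the difference is therefore $o(1)s^2$ for $|s|\le1$. For $|s|\ge1$ its modulus is at most $C|t||s|^{p-1}$, by \eqref{W4}. Hence, uniformly in $v\in\HH_\e$,
\begin{equation}\label{eq:close}
|J(v)-I(v)|\le o(1)\mu(v).
\end{equation}
Under \eqref{eq:extra}, $W''$ is uniformly continuous. In that case $J$ is of class $C^2$ and, as forms on $\HH_\e$,
\begin{equation}\label{eq:close2}
\|J''(v)-I''(v)\|\le o(1),\qquad \|J'(v)-I'(v)\|\le o(1)\|v\|.
\end{equation}

The \emph{barycenter} of $v\in\HH_\e\setminus\{0\}$ is
\[
\beta(v)=\frac{\int\e y\,|\nabla v(y)|^2\dd y}{\int|\nabla v(y)|^2\dd y}.
\]
It is the mean of a probability measure on the bounded set $\Omega$. Suppose that $v_n\in\HH_{\e_n}$, that $v_n(y_n+\ell_n\,\cdot\,)$ has a nonzero limit in $\HH$, and that $\e_n\ell_n\to0$. Then, for each fixed radius, these measures give mass $1-o(1)$ to the ball about $\e_ny_n$. Therefore
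\begin{equation}\label{eq:bar}
\beta(v_n)-\e_ny_n\to0\qquad\text{and}\qquad\dist(\beta(v_n),\Omega)\to0.
\end{equation}

In the other direction, for $x\in X$ and $w\in\HH$, let $T_xw$ be the orthogonal projection of $w(\cdot-x/\e)$ onto $\HH_\e$. It is continuous in $(x,w)$. The function $\chi_\e(y)=\e^N\chi(\e y)$ has integral one and $\|\chi_\e\|\to0$. If $w\in C_c^\infty$ and $\e$ is small, then $w(\cdot-x/\e)-(\int w)\chi_\e\in\HH_\e$ for all $x\in X$. By density, \eqref{eq:close} and \eqref{eq:bar}, we obtain
\begin{equation}\label{eq:photo}
\|T_xw-w(\cdot-x/\e)\|\to0,\qquad J(T_xw)\to I(w),\qquad\beta(T_xw)\to x,
\end{equation}
uniformly for $x\in X$ and for $w$ in compact subsets of $\HH\setminus\{0\}$.

\subsection{The homology at the mountain pass level}

\begin{proposition}\label{prop:link}
There is $\eta>0$ such that, for small $V,\e$, we have $\min J<0$ and
\[
\dim H_*(J^{b_2},J^{b_1})\ge P_1(\Omega)\quad\text{for all }b_1\in[\tfrac c4,\tfrac c2],\ b_2\in[c+\eta,c+2\eta].
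\]
\end{proposition}

\begin{proof}
Define
\[
\Psi(v)=J(v)-\tfrac2NA(v)-\e\|v\|_2^2,\qquad S=\{v\in\HH_\e\setminus\{0\}:\Psi(v)=0\}.
\]
The last term of $\Psi$ controls dilations when $N=2$. We claim that, for some $\eta>0$ and for small $V,\e$,
\begin{equation}\label{eq:claim}
J(v)>\tfrac c2\quad\text{and}\quad\beta(v)\in\Omega^+\qquad\text{for all }v\in S\cap J^{c+2\eta}.
\end{equation}
Otherwise there are counterexamples $v_n$ with $V_n,\e_n,\eta_n\to0$. They satisfy
\[
\tfrac2NA(v_n)+\e_n\|v_n\|_2^2=J(v_n)\le c+o(1),
\]
so $\limsup A(v_n)\le a$ and $\e_n\|v_n\|_2\to0$. By \eqref{eq:close},
\[
Q(v_n)=I(v_n)-J(v_n)+\e_n\|v_n\|_2^2\le o(1)\mu(v_n).
\]
Along a subsequence, Lemma~\ref{lem:cpt} and \eqref{eq:bar} give $J(v_n)\ge\frac2NA(v_n)\to c$ and $\dist(\beta(v_n),\Omega)\to0$. This contradiction proves \eqref{eq:claim}.

Let $O=\{v\in J^{b_2}\setminus\{0\}:\beta(v)\in\Omega^+\}$, an open subset of $J^{b_2}$. By \eqref{eq:claim} and $J(0)=0$, the set $S\cap J^{b_2}$ is closed, lies in $O$, and misses $J^{b_1}$. Take $\gamma$ from Lemma~\ref{lem:path} and put $f(x,t)=T_x\gamma(t)$. By \eqref{eq:photo}, for small $V,\e$ we have $J(f(x,1))<0$ and $\Psi(f(x,0))>0>\Psi(f(x,1))$, and $f$ maps the pair
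\[
Y=\big(X\times[0,1],\,X\times\{0,1\}\big)
\]
into both $(J^{b_2},J^{b_1})$ and $(O,O\setminus S)$. Compose $f$ with
\[
(\beta,\Psi)\colon(O,O\setminus S)\longrightarrow\big(\Omega^+\times\R,\ \Omega^+\times(\R\setminus\{0\})\big).
\]
Again by \eqref{eq:photo}, the result is linearly homotopic, as a map of pairs, to $(x,t)\mapsto(x,1-2t)$. The latter map is an isomorphism in homology. So $f$ induces an injection of $H_*(Y)$ into $H_*(O,O\setminus S)$, which is $H_*(J^{b_2},J^{b_2}\setminus S)$ by excision. This injection factors through $H_*(J^{b_2},J^{b_1})$, and $\dim H_*(Y)=P_1(\Omega)$.
\end{proof}

\subsection{Turning the pass into a well}\label{sub:cat}
Assume \eqref{eq:extra}. Let $\kappa$ be as in Lemma~\ref{lem:index}, let $R=1+\sup_{U\in K}\|U\|$, and set
\[
\mathcal N_\rho=\{v\in\HH_\e:|A(v)-a|\le\rho,\ J(v)\le c+\rho\}.
\]

\begin{lemma}\label{lem:near}
There is $\rho\in\left]0,a\right[$ such that, for small $V,\e$, every $v\in\mathcal N_\rho$ satisfies:
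\begin{enumerate}
\item[(i)] $\|v\|\le R$ and $\beta(v)\in\Omega^+$;
\item[(ii)] $J''(v)[z,z]\ge-\frac\kappa2\|z\|^2$ on a subspace of $\HH_\e$ of codimension at most one;
\item[(iii)] there are a unit vector $\varphi\in\HH_\e$ and $t\in[-1,1]$ with $A(v+t\varphi)=a$ and $J''(v+\tau\varphi)[\varphi,\varphi]\le-2\kappa$ for $|\tau|\le|t|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_n,\e_n,\rho_n\to0$ and $v_n\in\mathcal N_{\rho_n}$. It suffices to verify (i)--(iii) along a subsequence. We have $A(v_n)\to a$, and $Q(v_n)\le o(1)(1+\mu(v_n))$ by \eqref{eq:close}. Since $Q\ge\theta A-C\mu$ and $\theta a>0$, the numbers $\mu(v_n)$ stay away from zero. So Lemma~\ref{lem:cpt} applies, and we may assume $\|v_n-U_n\|\to0$, where $U_n=U(\cdot-y_n)$ and $U\in K$. With \eqref{eq:bar} this gives (i). By Lemma~\ref{lem:index}(i) and \eqref{eq:close2}, (ii) holds on $\HH_{\e_n}\cap\ker A'(U_n)$.

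Take $\psi$ from Lemma~\ref{lem:index}(ii) and put $\psi_n=\psi(\cdot-y_n)$. Let $\varphi_n\in\HH_{\e_n}$ be the normalization of $\psi_nv_n-(\int\psi_nv_n)\chi_{\e_n}$. Then $\|\varphi_n-\psi_nU_n\|\to0$, so $A'(v_n)\varphi_n\to A'(U)[\psi U]$. This limit is nonzero by Lemma~\ref{lem:index}(i). The quadratic equation $A(v_n+t\varphi_n)=a$ therefore has a root $t_n\to0$. Now (iii) follows from \eqref{eq:close2} and the continuity of $I''$ at $U$.
\end{proof}

\begin{proposition}\label{prop:cat}
Assume \eqref{eq:extra}. For small $V,\e$, the functional $J$ has at least $\cat(\Omega)$ critical points with $0<\|v\|\le R$.
\end{proposition}

\begin{proof}
With gradients taken in $\HH_\e$, consider the $C^1$ functional
\[
F(v)=J(v)+\frac1{2\kappa}\|\nabla J(v)\|^2,\qquad\nabla F(v)=\big(\mathrm{Id}+\kappa^{-1}J''(v)\big)\nabla J(v).
\]
Let $v\in\mathcal N_\rho$. By (ii) and (iii) of Lemma~\ref{lem:near}, the spectrum of the self-adjoint operator $J''(v)$ below $-\kappa/2$ consists of a single eigenvalue, and this eigenvalue is at most $-2\kappa$. So the spectrum is at distance at least $\kappa/2$ from $-\kappa$, and
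\begin{equation}\label{eq:grad}
\|\nabla F(v)\|\ge\tfrac12\|\nabla J(v)\|\qquad\text{on }\mathcal N_\rho.
\end{equation}
With $\varphi$ and $t$ as in (iii), Taylor's formula gives
\[
J(v+t\varphi)\le J(v)+|t|\,\|\nabla J(v)\|-\kappa t^2\le F(v)-\tfrac\kappa2t^2.
\]
Since $A(v+t\varphi)=a$, the left side is at least $c-o(1)$, by \eqref{eq:Qpos} and \eqref{eq:close}. Also $|A(v)-a|\le(R+1)|t|$. With $\kappa_1=\kappa/(2(R+1)^2)$ we obtain
\begin{equation}\label{eq:well}
F(v)\ge c-o(1)+\kappa_1\big(A(v)-a\big)^2\qquad\text{on }\mathcal N_\rho.
\end{equation}

Fix $b$ with $c<b<c+\min\{\rho,\kappa_1\rho^2\}$, and let
\[
Z=\{v\in\HH_\e:F(v)<b,\ |A(v)-a|\le\rho\}.
\]
As $J\le F$, we have $Z\subset\mathcal N_\rho$. For small $V,\e$, \eqref{eq:well} shows that $|A-a|<\rho$ on $Z$. Hence $Z$ is a union of components of $\{F<b\}$. By \eqref{eq:grad} and the Palais--Smale condition for $J$, the compactness hypothesis of Theorem~\ref{thm:LS} holds.

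Fix $U\in K$ and put $f(x)=T_xU$. Since $I'(U)=0$, \eqref{eq:close2} and \eqref{eq:photo} give $F(f(x))\to c$ and $A(f(x))\to a$, uniformly on $X$. Thus, for small $V,\e$, $f$ maps $X$ into $Z$, and $\beta\circ f$ is homotopic to the inclusion $X\subset\Omega^+$. Theorem~\ref{thm:LS}, with $g=\beta\colon Z\to\Omega^+$, gives $\cat(\Omega)$ critical points of $F$ in $Z$. They are critical for $J$ by \eqref{eq:grad}, and nonzero because $\rho<a$.
\end{proof}

\subsection{Counting the solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first claim was proved in Section~\ref{sub:var}. Let $V,\e$ be small. We may assume that there are finitely many solutions, and we choose regular values $b_1,b_2$ in Proposition~\ref{prop:link}. Put $d=\dim H_*(J^{b_2},J^{b_1})\ge P_1(\Omega)$.

\smallskip
\emph{The nondegenerate case.} Every critical point has multiplicity one, by Lemma~\ref{lem:mult}. Let $r_i$ be the total dimension of the reduced homology of the nonempty set $J^{b_i}$. The exact sequence of the pair gives $r_1+r_2\ge d$. Since $\HH_\e$ is contractible, $\dim H_*(\HH_\e,J^{b_2})=r_2$. By Theorem~\ref{thm:Morse}(i), there are at least $r_1+1$ critical points below $b_1$, at least $d$ between $b_1$ and $b_2$, and at least $r_2$ above $b_2$. The total is at least $2d+1\ge2P_1(\Omega)+1$.

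\smallskip
\emph{The category bound for $N=2$.} A planar domain has the homotopy type of a graph, so $\cat(\Omega)\le2$. There are three critical points: a minimizer, where $J<0$; the point $0$, where $J=0$; and a point with $b_1<J<b_2$, because $d>0$.

\smallskip
\emph{The category bound for $N\ge3$.} We have $W'(-\delta_0)<0<W'(s_0+\delta)$. So we can modify $W$ outside $[-\delta_0,s_0+\delta]$ to get $\widetilde W\in C^2(\R)$ such that $\widetilde W''$ has compact support and, for some $\lambda_0>0$,
\[
\widetilde W'\le-\lambda_0\ \text{ on }\left]-\infty,-\delta_0\right],\qquad
\widetilde W'\ge\lambda_0\ \text{ on }\left[s_0+\delta,+\infty\right[.
\]
This potential satisfies \eqref{W1}--\eqref{W4} and \eqref{eq:extra}. Applied to $\widetilde W$, Lemma~\ref{lem:small} and Proposition~\ref{prop:cat} give $\cat(\Omega)+1$ solutions $u=\bar u+v(\cdot/\e)$ with $\|v\|\le R$, counting $v=0$. By Lemma~\ref{lem:apriori}(ii), for small $V,\e$ their multipliers satisfy
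\[
|\lambda|\le C\|u\|_1\le C\big(V+\e^{N/2}\big)<\lambda_0.
\]
Lemma~\ref{lem:apriori}(i) then gives $-\delta_0\le u\le s_0+\delta$. Hence these functions solve \Pb\ for the original potential.
\end{proof}

\appendix
\section{Auxiliary results: a priori estimates}\label{app}

We record some standard facts on solutions $u\in H^1_0(\Omega)$ of $-\e^2\Delta u+g(u)=\lambda$, where $g$ is continuous and has the growth allowed in \eqref{W4}. Testing with $\chi$ gives
\begin{equation}\label{eq:lambda}
\lambda=\int_\Omega\big[g(u)\chi-\e^2u\,\Delta\chi\big]\dd x.
\end{equation}
So $\lambda$ is bounded in terms of $\|u\|$, $\e$, $\Omega$ and the growth constants of $g$. By the usual subcritical bootstrap, the same is true of $\|u\|_\infty$.

\begin{lemma}\label{lem:apriori}
\begin{enumerate}
\item[(i)] If $s_+\ge0$ and $g\ge\lambda$ on $\left[s_+,+\infty\right[$, then $u\le s_+$. If $s_-\le0$ and $g\le\lambda$ on $\left]-\infty,s_-\right]$, then $u\ge s_-$.
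\item[(ii)] If $|g(s)|\le L|s|$ and $\e\le1$, then $|\lambda|\le C\|u\|_1$, with $C$ depending only on $L$ and $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), test the equation with $(u-s_+)^+$ and with $(s_--u)^+$. For (ii), use \eqref{eq:lambda}.
\end{proof}

Condition \eqref{W4} does not restrict the growth of $W''$, so $E_\e$ need not be of class $C^2$. This is why the next statement needs a proof.

\begin{lemma}\label{lem:mult}
An isolated nondegenerate solution $u$ of \Pb\ is a critical point of multiplicity one of $E_\e$ on $\mathfrak M^V$.
\end{lemma}

\begin{proof}
Take a closed ball in $\mathfrak M^V$ about $u$ that contains no other solution. Choose $\zeta\in C_c^\infty(\R)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-M,M]$. For $t\in[0,1]$, let $F_t$ be the energy whose potential vanishes at $0$ and has derivative $(1-t+t\zeta)W'$. These derivatives are bounded in modulus by $|W'|$. Hence each $F_t$ satisfies the Palais--Smale condition on the ball, and its critical points there obey an $L^\infty$ bound independent of $t$ and $M$.

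Take $M$ larger than this bound. Then $u$ is the only critical point of each $F_t$ in the ball. By Theorem~\ref{thm:Morse}(iii), it has the same multiplicity for $F_0=E_\e$ and for $F_1$. The functional $F_1$ is of class $C^2$. Its Hessian at $u$ is a compact perturbation of a coercive form, and has trivial kernel by Definition~\ref{def:nondeg}. So Theorem~\ref{thm:Morse}(ii) applies.
\end{proof}

\end{document}
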